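# Sharp Universality Laws for Randomized Dimension Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear map from $\mathbb R^D$ to $\mathbb R^d$ embeds a subset of the sphere when its null space misses the set. Oymak & Tropp proved that a random map starts to embed a spherically convex set when $d$ reaches the statistical dimension $\delta$ of the set, up to an error $o(D)$. They assumed independent, symmetric entries with more than four moments. This paper removes the symmetry assumption and reduces the error to $O(\sqrt D)$, which is optimal even for Gaussian maps.

The paper also treats small sets. With $p>2$ moments, the location of the transition is universal once $\delta\gg D^{2/p}\log D$. With bounded entries, it is universal once $\delta\ge\log^\gamma D$ for some $\gamma>1$. Neither $2/p$ nor $1$ can be replaced by a smaller exponent. The proofs rest on the fact that slicing a convex cone with one random hyperplane lowers its statistical dimension by almost exactly one, on average.

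## 1. Overview of the Problem

Randomized dimension reduction exhibits a phase transition as the embedding dimension grows. We study two questions about this transition for maps that are not Gaussian.

> **(Q1)** How wide is the transition?
>
> **(Q2)** How small can a set be before the location of the transition depends on the distribution of the map?

Both questions were raised by Oymak & Tropp [OT18, Sec. 3.6].

### 1.1. Technical Setting

Let $\Omega$ be a closed subset of the unit sphere in $\mathbb R^D$. It is *spherically convex* if it generates a convex cone. With $g$ standard normal, define
$$h_\Omega(z):=\Big(\max_{t\in\Omega}z\cdot t\Big)_+,\qquad \delta(\Omega):=\mathbb E\,h_\Omega(g)^2,$$
and put $h_\emptyset:=0$. The number $\delta(\Omega)\le D$ is the *statistical dimension*. We write $h$ and $\delta$ when the set is clear.

Let $a_1,a_2,\dots$ be random vectors in $\mathbb R^D$, and let $\Pi_d$ be the matrix with rows $a_1,\dots,a_d$. The *critical dimension* is
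$$M:=\min\{d: 0\notin\Pi_d(\Omega)\}.$$
Thus $\Pi_d$ embeds $\Omega$ exactly when $d\ge M$.

### 1.2. A Sharp Universality Law

Suppose that $\Omega$ is spherically convex. For Gaussian rows, $M=\delta+O(\sqrt\delta)$ in probability [ALMT14]. For independent, standardized, symmetric entries with $p>4$ moments, [OT18, Thm. I] gives $M=\delta+o(D)$. This does not locate the transition when $\delta=o(D)$.

Under the same moment hypothesis, and without symmetry, we prove that
$$\big(\mathbb E|M-\delta|^2\big)^{1/2}\le C\Big(\sqrt{\delta\log(\mathrm eD/\delta)}+D^{2/p}\log(\mathrm eD)\Big)=O(\sqrt D).$$

### 1.3. Roadmap

Part I states the theorems and shows where they are sharp. Part II gives two applications. Part III contains the proofs, and Part IV records the standard facts they use.

### 1.4. Notation

The Euclidean norm is $\|\cdot\|$, and $\mathsf B^n$ is the unit ball. For a random scalar or vector $V$, put $\|V\|_r:=(\mathbb E\|V\|^r)^{1/r}$. We write $\circ$ for the coordinatewise product, $v_I$ for $v$ with its coordinates outside $I$ set to zero, and $c_-:=\max\{-c,0\}$. Throughout,
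$$L:=\log(\mathrm eD),\qquad \Lambda=\Lambda(\delta):=\log(\mathrm eD/\delta).$$
Constants, including those implicit in $\lesssim$ and $O(\cdot)$, depend only on the fixed parameters $p,\nu,q,\gamma,\varepsilon,\varrho$ and on the order of the moment being estimated.

# Part I. Main Results

## 2. The Random Matrix Model

**Model 2.1 ($p$-Moment Model).** Fix $p>2$ and $\nu\ge1$. We require the following of the entries $a_{ij}$.

- **Independence.** They are independent.
- **Standardization.** $\mathbb Ea_{ij}=0$ and $\mathbb Ea_{ij}^2=1$.
- **Moments.** $\mathbb E|a_{ij}|^p\le\nu^p$.

The entries may be asymmetric and may have different laws.

We call $B\ge1$ and $T\ge0$ *tail parameters* if
$$\sum_j\mathbb E\big[|a_{ij}|^p;\,|a_{ij}|>B\big]\le T\quad\text{for every }i.$$
The pair $(B,T)=(1,\nu^pD)$ is always admissible. If the entries are bounded by $B$, we may take $T=0$, $\nu=B$, and any $p$.

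## 3. Two Universality Laws for the Embedding Dimension

### 3.1. Theorem I: The Location of the Transition

The first theorem addresses (Q2).

**Theorem I (Universality for Small Sets).** *Fix $p>2$, $\nu\ge1$, and $\varepsilon\in(0,1)$. There is a constant $C=C(p,\nu,\varepsilon)$ with the following property. Suppose that*

- *$\Omega$ is a nonempty, closed subset of the unit sphere in $\mathbb R^D$;*
- *the rows follow Model 2.1.*

*Then*
$$d\ge(1+\varepsilon)\delta+CD^{2/p}L\quad\text{implies}\quad\mathbb P\{0\notin\Pi_d(\Omega)\}\ge1-2\mathrm e^{-d/C}.\tag{a}$$
*If $\Omega$ is spherically convex, then*
$$d\le(1-\varepsilon)\delta\quad\text{implies}\quad\mathbb P\{0\in\Pi_d(\Omega)\}\ge1-C\delta^{-(p-2)/4}-C\big(D^{2/p}L/\delta\big)^{p/2}.\tag{b}$$
*For entries bounded by $B$, (a) holds without the factor $D^{2/p}$, with $C=C(B,\varepsilon)$.*

When $p>4$, $\delta\ge\varrho D$, and $D$ is large, this implies both parts of [OT18, Thm. I], with smaller error probabilities.

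### 3.2. Theorem II: The Width of the Transition

The second theorem addresses (Q1).

**Theorem II (Width of the Transition).** *Fix $p>4$ and $\nu\ge1$. Suppose that*

- *$\Omega$ is a nonempty, closed, spherically convex subset of the unit sphere in $\mathbb R^D$;*
- *the rows follow Model 2.1.*

*Then*
$$\|M-\delta\|_2\le C(p,\nu)\big(\sqrt{\delta\Lambda}+D^{2/p}L\big)\le C'(p,\nu)\sqrt D.$$
*If the entries are bounded by $B$, then for each $\gamma>1$,*
$$\|M-\delta\|_2\le C(B,\gamma)\big(\sqrt{\delta\Lambda}+L^\gamma\big).$$

**Remark 3.1 (Prior Work).** For Gaussian maps, the success condition is due to Gordon [Gor88], and the two-sided transition to Amelunxen et al. [ALMT14]. Central limit theorems appear in [GNP17, Kab26].

For other maps, the closest result is [OT18]. Donoho & Tanner [DT09] observed a window of order $\sqrt D$ in experiments on $\ell_1$ recovery. Bayati et al. [BLM15] proved universality of the location for that problem. Abbasi et al. [ASH19] give an asymptotic result for separable penalties that permits dependence within a row. Han & Shen [HS23] prove quantitative comparisons for min–max problems in the proportional regime, under $\ell_\infty$ constraints.

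A window of order $\sqrt D$ is known for the orthant with symmetric entries, through Wendel's formula [Wen62] and Tikhomirov's extension to discrete laws [Tik23]. We know of no earlier non-Gaussian result that gives this width for general cones, or that locates their transition in the range of Theorem I.

### 3.3. Theorems I and II: Proof Strategy

We reveal the rows one at a time and follow the statistical dimension of the part of $\Omega$ that survives. By duality, slicing with $a^\perp$ replaces $h(g)$ by $\inf_sh(g+sa)$ in the convex case. So we need the derivative of $s\mapsto h(g+sa)^2$. To analyze it, write
$$(1+s^2)\,a=s\,(g+sa)+(a-sg).\tag{3.1}$$
When $a$ is Gaussian, the two vectors on the right are independent. In general, conditioning on $g+sa$ slightly tilts the law of each coordinate of $a$. We measure the resulting bias with $h$ instead of the Euclidean norm. This choice removes almost all dependence on $D$.

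For Gaussian rows, the one-step estimate is the codimension-one case of the conic kinematic formula; see [ALMT14]. Adding constraints one at a time is familiar from the cavity method [Tal11]. The expansion of the conditional mean is standard for weak signals in Gaussian noise [GSV05]. The final stage uses Mendelson's small-ball method [Men15, Tro15].

### 3.4. Theorems I and II: Sharpness and Extensions

In these examples, $D\to\infty$ and all signs are independent and uniform.

**Example 3.2 (The Order $\sqrt D$).** For the orthant and Gaussian rows, $M-1$ is binomial with parameters $D-1$ and $1/2$ [Wen62]. Its standard deviation has order $\sqrt D$.

**Example 3.3 (Four Moments).** Let $2<p<4$. The cone $\{(t_1,v):\|v\|\le t_1\}$ is self-dual, so $\delta=D/2$. Let each entry of the first column be $\pm2\sqrt D$ with probability $D^{-p/2}$. Otherwise let it be a multiple of a sign, scaled to give variance one. Fill the other columns with signs.

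A row containing a large entry annihilates no point of $\Omega$. Hence $\mathbb P\{M\le D/4\}\gtrsim D^{1-p/2}$, and $\mathbb E|M-\delta|^2\gg D$.

For the next two examples, put $K_r:=\{(t_1,v):\|v\|_{\ell_1}\le rt_1\}$. This cone has $h(g)\le|g_1|+r\max_j|g_j|$.

**Example 3.4 (The Exponent $2/p$).** We use spiky entries, in the manner of Lecué & Mendelson [LM17]. Put $A:=(D/L^2)^{1/p}$ and $d:=\lfloor A^2/L^2\rfloor$. The first column contains signs. Every other entry is $\pm A$ with probability $A^{-p}$. Otherwise it is a multiple of a sign, scaled to give variance one.

With high probability, each $i\le d$ has a column of $\Pi_d$ whose only large entry is in row $i$. These $d$ columns form a diagonal matrix with entries $\pm A$, plus a matrix of norm $O(\sqrt d)=o(A)$. So $\Pi_d(1,v)=0$ for some $v$ with $\|v\|_{\ell_1}\le2d/A$. For the cone $K_{2d/A}$, we obtain $M>d=D^{2/p-o(1)}$, although $\delta\lesssim d/L$.

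**Example 3.5 (The Logarithm).** Take a matrix of signs and the cone $K_1$. Vertices of the cube are extreme points, so embedding fails exactly when another column equals the first, up to sign. Thus $M/\log D\to1/\log2$ in probability.

On the other hand, $\delta/\log D\to2$. For the lower bound, spread $v$ evenly over the $k$ largest coordinates of $g$, and let $k$ grow slowly. Universality therefore fails when $\delta$ has order $\log D$.

Several points remain open. We do not know whether the factor $\Lambda$ is necessary when $\delta\ll D$. We do not recover the narrower Gaussian window for $D-\delta\ll D$. Nor do we identify the limiting law of $M$.

# Part II. Applications

## 4. The Restricted Minimum Singular Value

For a compact set $E\subset\mathsf B^D$, define
$$\sigma_{\min}(\Pi_d;E):=\min_{t\in E}\|\Pi_dt\|,\qquad\mathscr E:=\mathbb E\min_{t\in E}\big(\sqrt d\,\|t\|-g\cdot t\big)\le\sqrt d.$$
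For convex $E$ and $d$ proportional to $D$, Oymak & Tropp show that $\sigma_{\min}=\mathscr E_++o(\sqrt d)$. They ask for a better error term [OT18, Sec. 4.5]. We obtain $O(\sqrt{\log d})$.

**Proposition 4.1 (Restricted Minimum Singular Value).** *Fix $p>4$, $\nu\ge1$, and $\varrho>0$. Let the rows follow Model 2.1, let $E\subset\mathsf B^D$ be nonempty, compact, and convex, and let $d\ge\varrho D$. Then*
$$\mathbb P\big\{|\sigma_{\min}(\Pi_d;E)-\mathscr E_+|>\zeta\big\}\lesssim\frac{\log(\mathrm ed)}{\zeta^2}\qquad\text{for }0<\zeta\le\sqrt d.$$

*Proof.* If $0\in E$, then $\sigma_{\min}=\mathscr E_+=0$. So assume that $0\notin E$. We may also assume that $\zeta$ exceeds a large constant.

Append an independent $d\times d^2$ sign matrix $G$ to $\Pi_d$. For $0<r\le2\sqrt d$, let $\Omega_r$ be the set of unit vectors in the cone generated by $E\times(r/d)\mathsf B^{d^2}$. By Fact A.5, outside an event of probability $2\mathrm e^{-d}$, the image $G((r/d)\mathsf B^{d^2})$ lies between the balls of radii $r\pm C$. Then
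$$M(\Omega_r)>d\ \Rightarrow\ \sigma_{\min}\le r+C,\qquad M(\Omega_r)\le d\ \Rightarrow\ \sigma_{\min}\ge r-C.$$

The enlarged matrix has tail parameters $(1,\nu^pD)$. The general form (6.4) of Theorem II gives $\|M-\delta_r\|_2^2\lesssim(\delta_r+d)\log(\mathrm ed)$, where $\delta_r:=\delta(\Omega_r)$. By Chebyshev's inequality, $M$ and $\delta_r$ lie on the same side of $d$, except with probability
$$O\big(\log(\mathrm ed)/(\sqrt{\delta_r}-\sqrt d)^2\big).$$

Let $(g,g')$ be standard normal in the enlarged space. By Fact A.1, with probability at least $1/2$, the minimum defining $\mathscr E$ is within $2$ of its mean and $\|g'\|$ is within $3$ of $d$. Work on this event.

- Take $r=\mathscr E_++\zeta/2$. Testing with the minimizer $t$ and the vector $(r/d)g'/\|g'\|$ gives $h(g,g')\ge\sqrt d+\zeta/8$.
- If $\mathscr E>\zeta$, take $r=\mathscr E-\zeta/2$. Every $(t,v)$ in the product set satisfies $g\cdot t+g'\cdot v\le\sqrt d\|t\|-\zeta/4$. So $h(g,g')\le\sqrt d-\zeta/4$.

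By Fact A.1 again, $\sqrt{\delta_r}$ obeys the same bounds up to an additive constant. The first case yields the upper tail. The second yields the lower tail, which is trivial when $\mathscr E\le\zeta$. ∎

## 5. Sparse Signal Recovery

Minimizing the $\ell_1$ norm recovers a vector with $k$ nonzero entries exactly when the null space of the measurement matrix meets the descent cone trivially. That cone is closed and convex, and it has $\delta\ge k-1$. It also has $\delta=D\psi_{\ell_1}(k/D)+O(\sqrt D)$, where $\psi_{\ell_1}$ is the Gaussian phase transition curve; see [OT18, Sec. 5.1].

With $p>4$ moments, Theorem II shows that the required number of measurements is $D\psi_{\ell_1}(k/D)+O(\sqrt D)$ in probability. For bounded entries, the ratio of this number to $\delta$ tends to one whenever $k\ge\log^\gamma D$ for a fixed $\gamma>1$.

# Part III. Proofs of Theorems I and II

## 6. Slicing with One Random Hyperplane

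### 6.1. Main Technical Results

Let $a$ be one row from Model 2.1, with tail parameters $(B,T)$. Set
$$\Delta:=\delta(\Omega)-\delta(\Omega\cap a^\perp)\ge0,\qquad\beta:=T(L/\delta)^{p/2},\qquad R_0:=(B^2+T^{2/p})L.$$

**Proposition 6.1 (Slicing a Convex Set).** *Fix $1<q<p/2$ and $\gamma>p/(p-2q)$, and put $R:=(B^2L)^\gamma+T^{2/p}L$. If $\Omega$ is closed and spherically convex, with $\delta\ge CR$, then*
$$|\mathbb E\Delta-1|\lesssim\sqrt{\Lambda/\delta}+(L/\delta)^{(p-2)/4}\log\delta+\delta^{1-q}+\sqrt\beta,\tag{6.1}$$
$$\mathbb E\Delta^r\lesssim1+\delta^{r-1}\beta\qquad\text{for }1\le r\le q.\tag{6.2}$$

**Proposition 6.2 (Slicing a General Set).** *For each $\varepsilon\in(0,1)$, there is $A=A(p,\nu,\varepsilon)$ such that every closed $\Omega$ with $\delta\ge AR_0$ satisfies $\mathbb E\min\{\Delta,A\}\ge1-\varepsilon$.*

**Proposition 6.3 (A Coarse Success Condition).** *If $\Omega$ is closed and $d\ge C(\delta+R_0)$, then $\mathbb P\{0\in\Pi_d(\Omega)\}\le\mathrm e^{-d/C}$.*

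Sections 7–10 prove these statements. We first deduce the theorems from them. Write
$$\delta_k:=\delta(\Omega\cap\operatorname{null}\Pi_k),\qquad\Delta_k:=\delta_k-\delta_{k+1},$$
and let $\mathbb E_k$ denote expectation given the first $k$ rows. Slicing preserves closedness and spherical convexity, so the propositions apply conditionally at each step.

### 6.2. Proof of Theorem II

Take $q=2$ and $\gamma>p/(p-4)$. Let $\tau$ be the first $k$ with $\delta_k\le C_1R$, where $C_1$ is large.

For $k<\tau$, we have $L\le\delta_k^{1/\gamma}$ and $L/\Lambda(\delta_k)\le1+\log\delta_k$. Since $p>4$, the first term in (6.1) absorbs the second and third. Therefore,
$$|\mathbb E_k\Delta_k-1|\lesssim\sqrt{\frac{\Lambda(\delta_k)}{\delta_k}}+\Big(\frac R{\delta_k}\Big)^{p/4},\qquad\mathbb E_k\Delta_k^2\lesssim1+\delta_k\Big(\frac R{\delta_k}\Big)^{p/2}.\tag{6.3}$$
In particular, $\mathbb E_k\Delta_k\ge1/2$ if $C_1$ is large enough.

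Consider the scales $v_i:=2^{-i}\delta$, for $i\ge0$, that exceed $C_1R$. Let $N_i$ count the times $k<\tau$ with $v_i/2<\delta_k\le v_i$. From any such time, the remaining decrease is at most $v_i$. So the conditional expectation of the remaining count is at most $2v_i$. It follows that $\mathbb EN_i\le2v_i$ and $\mathbb EN_i^2\le8v_i^2$.

Since $\Lambda(v_i)\le(1+i)\Lambda$, summing (6.3) over the scales gives
$$\Big\|\sum_{k<\tau}(\mathbb E_k\Delta_k-1)\Big\|_2\lesssim\sum_i\Big(\sqrt{v_i\Lambda(v_i)}+v_i(R/v_i)^{p/4}\Big)\lesssim\sqrt{\delta\Lambda}+R.$$
Martingale differences are orthogonal, so
$$\Big\|\sum_{k<\tau}(\Delta_k-\mathbb E_k\Delta_k)\Big\|_2^2\lesssim\sum_i\big(v_i+v_i^2(R/v_i)^{p/2}\big)\lesssim\delta+R^2.$$
Because $\sum_{k<\tau}\Delta_k=\delta-\delta_\tau=\delta+O(R)$, we obtain $\|\tau-\delta\|_2\lesssim\sqrt{\delta\Lambda}+R$.

Clearly $M\ge\tau$. After time $\tau$, Proposition 6.3 shows that each block of $\lceil CR\rceil$ rows removes the remaining set with conditional probability at least $1/2$. Hence $\|M-\tau\|_2\lesssim R$, and
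$$\|M-\delta\|_2\lesssim\sqrt{\delta\Lambda}+(B^2L)^\gamma+T^{2/p}L.\tag{6.4}$$
The choice $(B,T)=(1,\nu^pD)$ gives the first assertion. For bounded entries, take $T=0$ and choose $p$ so large that $p/(p-4)<\gamma$. ∎

### 6.3. Proof of Theorem I(a)

It suffices to treat $d\ge(1+\varepsilon)\delta+CR_0$. Take $A$ from Proposition 6.2 with tolerance $\varepsilon/8$. Let $\tau$ be the first $k$ with $\delta_k<AR_0$, and put $d_1:=d-\lfloor\varepsilon d/8\rfloor$. On the event $\tau>d_1$,
$$\sum_{k<\tau\wedge d_1}\big(\min\{\Delta_k,A\}-\mathbb E_k\min\{\Delta_k,A\}\big)\le\delta-(1-\varepsilon/8)^2d\le-\varepsilon d/4.$$
By Azuma's inequality, this event has probability at most $\mathrm e^{-d/C}$. On its complement, apply Proposition 6.3 to the remaining $d-d_1$ rows. ∎

### 6.4. Proof of Theorem I(b)

Use $(B,T)=(1,\nu^pD)$, the exponent $q:=\max\{(p+2)/4,\,p/2-1\}$, and any admissible $\gamma$. We may assume that $\beta$ is below a small constant, since the claim is otherwise trivial.

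Let $\tau$ be the first $k$ with $\delta_k\le\varepsilon\delta/2$. For $k<\tau$, Proposition 6.1 gives $\mathbb E_k\Delta_k\le1+\varepsilon/4$ and $\mathbb E_k\Delta_k^r\lesssim1+\delta^{r-1}\beta$.

If embedding succeeds, then $\tau\le d\le(1-\varepsilon)\delta$. In that case,
$$S:=\sum_{k<\tau\wedge d}(\Delta_k-\mathbb E_k\Delta_k)\ge\varepsilon\delta/4.$$
By Fact A.2, $\mathbb E|S|^q\lesssim\delta+\delta^q\beta$ when $q\le2$. When $q>2$, there is an additional term $(\delta+\delta^2\beta)^{q/2}$. In both cases, Markov's inequality bounds the probability by $C(\delta^{-(p-2)/4}+\beta)$. ∎

## 7. Conditioning on a Noisy Observation of a Row

This section does not use convexity. Assume that $\delta\ge1$, so $1\le\Lambda\le L$. Let $b\ge B$ exceed a large constant, and let $0<s\le1/(b\sqrt L)$. Define
$$x:=s\sqrt\delta,\qquad w:=(1+x)^{-p/2},\qquad\omega:=s\sqrt\Lambda+b^{1-p/2},\qquad m:=1+b^{2-p/2}.$$
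Note that $ms\sqrt\Lambda\le\omega$ and $m\le2b$.

### 7.1. Truncation

Let $J:=\{j:|a_j|>b\}$ and $\pi_j:=\mathbb P\{j\in J\}$. Put $U_j:=a_j$ for $j\notin J$. For $j\in J$, draw $U_j$ afresh from the law of $a_j$ given $|a_j|\le b$. Then $U$ is independent of $(J,a_J)$. The Gaussian vector $g$ is independent of all these variables.

Define
$$y:=\mathbb E[a\mid U],\qquad\ell:=a-y,\qquad\ell_j^*:=2|a_j|1_{j\in J}+2\,\mathbb E[|a_j|;\,j\in J].$$
Then $y_j=(1-\pi_j)(U_j-\mathbb EU_j)$. It follows that $|U_j-y_j|\le2\,\mathbb E[|a_j|;\,j\in J]$ and $|\ell_j|\le\ell_j^*$. The moment assumptions give
$$\begin{gathered}\pi_j\lesssim b^{-p},\qquad\textstyle\sum_j\pi_j\le Tb^{-p},\qquad\|U-y\|^2\lesssim Tb^{-p},\\ \|\ell_j^*\|_p\lesssim1,\qquad\|\ell_j^*\|_2\lesssim b^{1-p/2},\qquad\mathbb E\|\ell^*\|^2\lesssim Tb^{2-p},\\ \|U_j\|_p\lesssim1,\qquad\|U_j^2\|_2+\mathbb E|U_j|^3\lesssim m,\qquad|\operatorname{Var}U_j-1|\lesssim b^{1-p/2}.\end{gathered}\tag{7.1}$$

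### 7.2. The Conditional Mean

Put $W:=g+sU$ and $f_j:=\mathbb E[y_j-sg_j\mid W_j]$.

**Lemma 7.1 (Conditional Mean).** *For every index set $I$ independent of $(g,U)$ and each fixed $r\ge2$, we have $\|h(\pm f_I)\|_r\lesssim x\omega$.*

*Proof.* Given $W_j=z$, the law of $U_j$ is reweighted by $\chi/N$, where
$$\chi(v):=\exp(szv-s^2v^2/2),\qquad N:=\mathbb E\chi(U_j).$$
Put $\theta:=s(1+|z|)$ and $\kappa:=\exp((1+|z|)/\sqrt L)$. For $|v|\le b$, we have $|\log\chi(v)|\le\theta|v|\le\log\kappa$. Consequently,
$$\kappa^{-1}\le\chi,N\le\kappa,\qquad|\chi(v)-1|\le\kappa\theta|v|,\qquad|\chi(v)-1-szv|\le\kappa\theta^2v^2.\tag{7.2}$$
In particular, $|N-1|\lesssim\kappa\theta$. The conditional mean $\mu$ of $U_j$ satisfies $|\mu|\lesssim\kappa^2$ and
$$\mu-\mathbb EU_j=\frac{\operatorname{Cov}(U_j,\chi(U_j))}N=\frac{sz\operatorname{Var}U_j+O(\kappa\theta^2m)}N.$$
Now $f_j=(1-\pi_j)(\mu-\mathbb EU_j)-sz+s^2\mu$. The leading terms cancel, which leaves
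$$|f_j|\lesssim\kappa^2\theta\,(\theta m+b^{1-p/2}).$$

We have $|W_j|\le|g_j|+1$ and $\Lambda\le L$. So, for any constant $C_r$,
$$|f_j|\lesssim s\omega\,(1+|g_j|+\rho_j),\qquad\rho_j:=\mathrm e^{3|g_j|}1\{|g_j|>C_r\sqrt\Lambda\}.$$
If $C_r$ is large, then $\|\rho\|_r^2\le\sum_j\|\rho_j\|_r^2\lesssim D\mathrm e^{-\Lambda}\le\delta$. Given $I$, the coordinates of $f_I$ are independent and centered. Apply (A.1). ∎

### 7.3. The Conditional Fluctuations

Define $\Phi(t):=\mathbb E(x+a\cdot t)_-$ for deterministic $t$. This function is 1-Lipschitz.

We will use an elementary comparison. If $\|V\|_p,\|V'\|_p\lesssim1$ and $c,c'\ge x/8$, then
$$|\mathbb E(c+V)_--\mathbb E(c'+V')_-|\lesssim|c-c'|\,w^2+\|V-V'\|_2\,w.\tag{7.3}$$
Indeed, both negative parts vanish outside an event of probability $O(w^2)$, and Cauchy–Schwarz gives the bound.

**Lemma 7.2 (Conditional Fluctuations).** *Fix a set $I$ and numbers $z_j$ with $|z_j|\le C\sqrt L$ for $j\in I$. Put $\theta_j:=s(1+|z_j|)1_{j\in I}$. Let $\xi$ have independent coordinates, distributed as follows:*

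- *for $j\in I$, as $y_j-sg_j-f_j$ given $W_j=z_j$;*
- *for $j\notin I$, as $y_j$.*

*If $\|t\|\le2$ and $c\ge x/8$, then $\|\xi\cdot t\|_p\lesssim1$ and*
$$|\mathbb E(c+\xi\cdot t)_--\Phi(t)|\lesssim|c-x|\,w^2+\big(m\|\theta\circ t\|+\omega\big)w.$$

*Proof.* We can write $\xi_j=\alpha_j(U_j'-\mathbb EU_j')$, with $\alpha_j:=1-\pi_j+s^21_{j\in I}$. Here $U_j'$ has the reweighted law for $j\in I$, and the law of $U_j$ otherwise.

Fix $j\in I$. In (7.2), we now have $\kappa\lesssim1$. So the laws of $U_j$ and $U_j'$ each have density at most $1+\rho$ with respect to the other, where
$$\rho(v):=C\theta_j(1+|v|)\lesssim1\quad\text{on }[-b,b].$$
In particular, $\|\xi_j\|_p\lesssim1$, and Fact A.2 gives the first assertion.

Let $(V,V')$ be the pair $(U_j,U_j')$, in either order. Choose $c_0$ so that the function
$$\Psi(v):=v+\rho(v)(v-c_0)$$
satisfies $\mathbb E\Psi(V)=\mathbb EV'$. Since $|\mathbb EV-\mathbb EV'|\lesssim\theta_j$ and $\mathbb E\rho(V)\gtrsim\theta_j$, we have $|c_0|\lesssim1$.

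We claim that $\mathbb EF(V')\le\mathbb EF(\Psi(V))$ for every convex $F$. The means agree, so we may subtract a tangent line and assume that $F\ge0=F(c_0)$. Then
$$F(\Psi(v))=F\big(c_0+(1+\rho(v))(v-c_0)\big)\ge(1+\rho(v))F(v),$$
and the density bound proves the claim.

Thus $V'-\mathbb EV'$ is dominated in convex order by $V-\mathbb EV+\zeta$, where $\zeta$ is the centered version of $\rho(V)(V-c_0)$. This variable satisfies $\|\zeta\|_2\lesssim m\theta_j$ and $\|\zeta\|_p\lesssim1$.

Convex order is preserved by linear combinations of independent variables. Put $\xi_j^0:=\alpha_j(U_j-\mathbb EU_j)$. Using the domination in both directions, followed by (7.3), we get
$$|\mathbb E(c+\xi\cdot t)_--\mathbb E(c+\xi^0\cdot t)_-|\lesssim m\|\theta\circ t\|\,w.$$
Finally, the variables $\xi_j^0-a_j$ are independent and centered, with $L^2$ norms $O(s^2+b^{1-p/2})=O(\omega)$. One more use of (7.3) completes the proof. ∎

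## 8. Proposition 6.1: Slicing a Convex Set

Let $P$ be the projection onto the cone generated by $\Omega$. For $x>0$, put
$$s:=\frac x{\sqrt\delta},\qquad Z:=g+sa,\qquad t:=\frac{P(Z)}{\sqrt\delta},\qquad t_0:=\frac{P(g)}{\sqrt\delta}.$$
Define $Y=Y(x):=a\cdot t$ and $X:=a\cdot t_0$. Then $\mathbb EX=0$, $\mathbb EX^2=1$, and $\|X\|_p\lesssim1$.

We apply Section 7 with $b:=1/(s\sqrt L)$, and we write $u:=Tb^{-p}/\delta=\beta x^p/\delta$. We restrict attention to
$$x\le x_*:=\min\big\{\delta^{q/p},\ (\delta/(512\beta))^{1/p}\big\}\le\sqrt\delta.$$
In this range, $u\le1/512$ and $b\ge B\delta^{1/2-q/p-1/(2\gamma)}$. The last exponent is positive. So $b$ is admissible, and $\omega$ is bounded by a constant times a negative power of $\delta$.

**Lemma 8.1 (Proposition 6.1: Estimates at One Level).** *Put $\alpha:=\delta^{-1/2}+\omega+\sqrt u$. For $0<x\le x_*$,*
$$\mathbb P\{Y<0\}\lesssim w^2,\tag{8.1}$$
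$$|\mathbb EY_--\mathbb E(x+X)_-|\lesssim\alpha w+xub^2w^2+\delta^{-(p-1)/2}.\tag{8.2}$$

### 8.1. Proof of Proposition 6.1 from Lemma 8.1

The convex function $s\mapsto h(g+sa)^2$ has derivative $2\sqrt\delta\,Y$. In particular, $Y$ is nondecreasing in $x$, and $Y\ge X$. Moreover,
$$\Gamma^+:=h(g)^2-\inf_{s\ge0}h(g+sa)^2=2\int_0^\infty Y(x)_-\,\mathrm dx.\tag{8.3}$$
Define $\Gamma^-$ in the same way, with $-a$ in place of $a$. By convexity, at most one of $\Gamma^\pm$ is nonzero. Fact A.4 shows that $\Delta=\mathbb E[\Gamma^++\Gamma^-\mid a]$.

The part of (8.3) beyond $x_*$ is at most $h(g)^21\{Y(x_*)<0\}$. Split according to whether $h(g)\le2\sqrt\delta$, and use (8.1) and Fact A.1. For $1\le r\le q$, the $r$th moment of this part is
$$O(\delta^rx_*^{-p})=O(\delta^{r-q}+\delta^{r-1}\beta).\tag{8.4}$$

Let $x^+$ be the length of $\{x\in[0,x_*]:Y(x)<0\}$. The remaining part of (8.3) is at most $2X_-x^+\le X^2+(x^+)^2$. By (8.1), $\mathbb P\{x^+>x\}\lesssim(1+x)^{-p}$. Since $2q<p$, this part is bounded in $L^q$. Jensen's inequality now gives (6.2).

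For the mean, integrate (8.2) over $[0,x_*]$, term by term:

- The terms $\delta^{-1/2}w$ and $\delta^{-(p-1)/2}$ contribute $O(\delta^{-1/2}+\delta^{1-q})$.
- The term $b^{1-p/2}w\le(L/\delta)^{(p-2)/4}/(1+x)$ contributes $O((L/\delta)^{(p-2)/4}\log\delta)$.
- The term $s\sqrt\Lambda\,w$ contributes $O(\sqrt{\Lambda/\delta})$ if $p>4$. If $p\le4$, it is at most $b^{1-p/2}w$.
- The term $\sqrt u\,w\le\sqrt{\beta/\delta}$ contributes at most $\sqrt\beta$.
- The term $xub^2w^2\le\beta/(L(1+x))$ contributes $O(\beta)$.

Also,
$$2\int_0^{x_*}\mathbb E(x+X)_-\,\mathrm dx=\mathbb EX_-^2+O(x_*^{2-p}),\qquad x_*^{2-p}\le\delta x_*^{-p}.$$
Together with (8.4), these estimates show that $\mathbb E\Gamma^+=\mathbb EX_-^2$ up to the error in (6.1). The same argument compares $\mathbb E\Gamma^-$ with $\mathbb EX_+^2$. Since $\mathbb EX^2=1$, we reach (6.1). ∎

### 8.2. Lemma 8.1: Decomposing the Derivative

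Let $\mathcal F$ be the $\sigma$-field generated by $(Z,J,a_J)$. For $j\notin J$, we have $Z_j=W_j$. For $j\in J$, this information determines $g_j$ and reveals nothing about $U_j$. Therefore,
$$\bar v:=\mathbb E[y-sg\mid\mathcal F]=f_{J^c}-sg_J.$$
Given $\mathcal F$, the vector $\xi:=y-sg-\bar v$ has the law described in Lemma 7.2, with $I=J^c$ and $z=Z$.

Use (3.1) and the identity $Z\cdot P(Z)=\|P(Z)\|^2$ to obtain
$$(1+s^2)Y=c+\xi\cdot t+\ell\cdot t,\qquad c:=x\|t\|^2+\bar v\cdot t.\tag{8.5}$$
Both $c$ and $t$ are $\mathcal F$-measurable. Since $t$ lies in the cone, $|\bar v\cdot t|\le H\|t\|$, where $H:=\max\{h(\bar v),h(-\bar v)\}$.

By (7.1), $\mathbb E\|g_J\|^2\le u\delta$ and $\mathbb E\exp(\|g_J\|^2/4)\le\mathrm e^{u\delta}$. Hence $\mathbb P\{s\|g_J\|>x/8\}\le\mathrm e^{-\delta/512}$. Combine these bounds with Lemma 7.1, using a large fixed $r$ for the tail. We get
$$\|H\|_2\lesssim x(\omega+\sqrt u),\qquad\mathbb P\{H>x/4\}\lesssim\delta^{-p}.\tag{8.6}$$

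### 8.3. Lemma 8.1: The Large Entries

Put $\tilde t:=P(g+sy)/\sqrt\delta$ and $\lambda:=\ell\cdot\tilde t$. We have $Z=(g+sy)+s\ell$, and $P$ is monotone and 1-Lipschitz. So
$$\lambda\le\ell\cdot t\le\lambda+\lambda^*,\qquad\lambda^*:=x\|\ell^*\|^2/\delta.\tag{8.7}$$
The variable $\lambda^*$ is $\mathcal F$-measurable.

Since $|sy_j|\le2$, the bound (A.1) gives $\|\tilde t\|_p\lesssim1$. Given $(g,U)$, the vector $\tilde t$ is fixed, and the $\ell_j$ are independent and centered. They are dominated by the $\ell_j^*$, which are independent of $(g,U)$. From (7.1) and Fact A.2,
$$\mathbb E\lambda=0,\qquad\|\lambda\|_p\lesssim1,\qquad\|\lambda\|_2\lesssim\omega,\qquad\mathbb E\lambda^*\lesssim xub^2.\tag{8.8}$$

### 8.4. Lemma 8.1: Stability of the Projection

Fact A.4 gives
$$\delta\|t-t_0\|^2\le x(Y-X).\tag{8.9}$$
We have $\|t\|_2\le\|\tilde t\|_2+s\|\ell\|_2/\sqrt\delta\lesssim1$. Taking expectations in (8.5) therefore yields $\mathbb EY\lesssim x+xub^2$. Since $sb\le1$, (8.9) implies
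$$\|t-t_0\|_2\lesssim s+\sqrt u\le\alpha.\tag{8.10}$$

Introduce the $\mathcal F$-measurable event
$$\mathcal G:=\Big\{\tfrac12\le\|t\|\le2,\quad H\le x/4,\quad\max_{j\notin J}|Z_j|\le C\sqrt L\Big\}.$$
For large $C$, its last condition fails with probability at most $D^{-p}$. Fact A.1 shows that $\|t_0\|-1$ is $O(\delta^{-1/2})$ in $L^p$. On the event $Y<0$, (8.9) gives $\|t-t_0\|^2\le|X|/\sqrt\delta$. These observations, with (8.6), (8.10), and Markov's inequality, give
$$\mathbb P(\mathcal G^c)\lesssim\alpha^2,\qquad\mathbb P(\{Y<0\}\cap\mathcal G^c)\lesssim\delta^{-p/2}.\tag{8.11}$$

On $\mathcal G$, we have $c\ge\|t\|(x\|t\|-H)\ge x/8$. We also have $|c-x|\lesssim x\,|\|t\|-1|+H$ there. Consequently,
$$\mathbb E[|c-x|;\mathcal G]\lesssim x\alpha.\tag{8.12}$$

Next, we bound the weighted norm in Lemma 7.2. Let $g'$ be $g$ with its $j$th coordinate resampled. Then $|P_j(g)|\le|P_j(g')|+|g_j-g_j'|$, and $g'$ is independent of $g_j$. Thus
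$$\mathbb E\big[g_j^2P_j(g)^2;\,|g_j|>2\sqrt\Lambda\big]\lesssim\big(\mathbb EP_j(g)^2+1\big)\mathrm e^{-\Lambda}.$$
Sum over $j$ and use $D\mathrm e^{-\Lambda}\le\delta$ to see that $\mathbb E\|g\circ t_0\|^2\lesssim\Lambda$.

On $\mathcal G$, the weights obey $\theta_j\le s(2+|g_j|)$ and $m\theta_j\lesssim1$. Writing $t=(t-t_0)+t_0$, we obtain
$$\mathbb E[m\|\theta\circ t\|;\mathcal G]\lesssim\|t-t_0\|_2+ms\sqrt\Lambda\lesssim\alpha.\tag{8.13}$$

### 8.5. Proof of Lemma 8.1

On $\mathcal G$, the relations (8.5) and (8.7) show that $Y<0$ forces $\xi\cdot t<-x/16$ or $\lambda<-x/16$. Each alternative has probability $O(w^2)$, by Lemma 7.2 and (8.8). Since $\delta^{-p/2}\lesssim w^2$, the bound (8.11) completes the proof of (8.1).

We obtain (8.2) from four comparisons. First, use $Y_-\le X_-$ and Hölder's inequality, together with (8.1) and (8.11):
$$\mathbb EY_-=(1+s^2)\,\mathbb E[Y_-;\mathcal G]+O\big(s^2w+\delta^{-(p-1)/2}\big).$$

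Second, put $Y':=c+\xi\cdot t$. By (8.5) and (8.7),
$$-(|\lambda|+\lambda^*)\,1\{Y'<0\}\le(1+s^2)Y_--Y'_-\le|\lambda|\,1\{Y'+\lambda<0\}.$$
Treat $\lambda$ by Cauchy–Schwarz. For $\lambda^*$, use the bound $\mathbb P\{Y'<0\mid\mathcal F\}\lesssim w^2$, which holds on $\mathcal G$. This gives
$$(1+s^2)\,\mathbb E[Y_-;\mathcal G]=\mathbb E[Y'_-;\mathcal G]+O(\omega w+xub^2w^2).$$

Third, apply Lemma 7.2 conditionally on $\mathcal F$. Since $xw\le1$, the bounds (8.12) and (8.13) yield
$$\mathbb E[Y'_-;\mathcal G]=\mathbb E[\Phi(t);\mathcal G]+O(\alpha w).$$

Fourth, note that $\Phi(0)=0$. The argument for (7.3) gives the pointwise bound
$$|\Phi(t1_{\mathcal G})-\Phi(t_0)|\lesssim\big(\|t-t_0\|+1_{\mathcal G^c}\big)(1+\|t_0\|)^{1+p/2}\,w.$$
Its expectation is $O(\alpha w)$, by Cauchy–Schwarz, (8.10), and (8.11). Finally, $\mathbb E\Phi(t_0)=\mathbb E(x+X)_-$ because $a$ and $g$ are independent. ∎

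## 9. Proposition 6.2: Slicing a General Set

Without convexity, the maximizer can jump as $s$ varies, so (8.9) is unavailable. We show instead that its distribution is stable.

Fix $x_0\ge1$, and consider any sequence of instances with $\delta/R_0\to\infty$. Apply Section 7 with $b:=\sqrt{\delta/L}/x_0$ and $0<x\le x_0$. Then $b/B\to\infty$ and $L\to\infty$. The quantities $\omega$, $m/b$, and $Tb^{-p}$ tend to zero, uniformly in $x$. By (7.1), so do $\mathbb P\{a\ne U\}$ and $\|U-y\|$.

### 9.1. Proposition 6.2: The Estimate at One Level

Let $\hat t(z)\in\Omega$ be a measurable maximizer of $t\mapsto z\cdot t$. Then $h(z)\hat t(z)$ is a subgradient of $h^2/2$ at $z$. Put $t:=h(W)\hat t(W)/\sqrt\delta$ and $Y:=U\cdot t$. As in (8.5),
$$(1+s^2)Y=\big(x\|t\|^2+f\cdot t\big)+\xi\cdot t+(U-y)\cdot t,\qquad\xi:=y-sg-f.$$

By (A.1), $\|h(\pm sy)\|_2\lesssim\sqrt{\delta/L}$. Hence $\|t\|\to1$ in $L^2$. Define $\mathcal G_x$ as in Section 8.4, with $W$, $f$, and $\emptyset$ in place of $Z$, $\bar v$, and $J$. Lemma 7.1 shows that $\mathbb P(\mathcal G_x)\to1$.

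On $\mathcal G_x$, we have $m\|\theta\circ t\|\lesssim m/b$. Apply Lemma 7.2 conditionally on $W$, and use Lemma 7.1 for the term $f\cdot t$. Uniformly in $x$,
$$\mathbb E[Y_-;\mathcal G_x]=\mathbb E\Phi(\hat t(W))+o(1),\qquad\|Y1_{\mathcal G_x}\|_p\lesssim x_0.\tag{9.1}$$

### 9.2. Proposition 6.2: Stability of the Law of the Maximizer

**Lemma 9.1.** *Uniformly for $0<x\le x_0$, we have $\mathbb E\Phi(\hat t(W))-\mathbb E\Phi(\hat t(g))\to0$.*

*Proof.* For real $\lambda$, define
$$G_\lambda(z):=\max_{t\in\Omega}\,[z\cdot t+\lambda\Phi(t)],\qquad F(\lambda):=\mathbb EG_\lambda(g).$$
The function $G_\lambda$ is Lipschitz, and its gradient lies in $\Omega$ almost everywhere. For almost every $r\in(0,s]$,
$$\frac{\mathrm d}{\mathrm dr}\,\mathbb EG_\lambda\Big(\frac{g+rU}{\sqrt{1+r^2}}\Big)=\frac{\mathbb E[(U-rg)\cdot\nabla G_\lambda]}{(1+r^2)^{3/2}}.$$
The gradient here is a function of $g+rU$. Condition on that vector, and apply Lemma 7.1 with $r$ in place of $s$. Since $\|U-y\|\to0$, the derivative is $o(1)$, uniformly in all parameters. Therefore,
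$$\big|\mathbb EG_\lambda\big(W/\sqrt{1+s^2}\big)-F(\lambda)\big|\le\eta,\qquad\text{where }\eta=o(\delta^{-1/2}).$$

Use this bound at $\lambda$ and at $0$, and test the maxima with $\hat t(W)$ and $\hat t(g)$. We find that
$$F(\lambda)\ge F(0)-2\eta+\lambda\,\mathbb E\Phi(\hat t(W)),\qquad F(-\lambda)\ge F(0)-\lambda\,\mathbb E\Phi(\hat t(g)).$$

Let $g_0$ be an independent standard normal variable. The function $F$ is convex, $\Phi$ is 1-Lipschitz, and $0\le F(0)\le\sqrt\delta$. Jensen's inequality and the Sudakov–Fernique inequality give
$$\frac{F(\lambda)+F(-\lambda)}2\le\mathbb EF\big(\sqrt{\pi/2}\,\lambda g_0\big)\le\sqrt{1+\pi\lambda^2/2}\;F(0)\le F(0)+\lambda^2\sqrt\delta.$$
Hence $\lambda\,[\mathbb E\Phi(\hat t(W))-\mathbb E\Phi(\hat t(g))]\le2\eta+2\lambda^2\sqrt\delta$. The choices $\lambda=\pm(\eta/\sqrt\delta)^{1/2}$ bound the absolute difference by $4(\eta\sqrt\delta)^{1/2}=o(1)$. ∎

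### 9.3. Proof of Proposition 6.2

Let $V$ be the sum of $2\int_0^{x_0}Y_-1_{\mathcal G_x}\,\mathrm dx$ and the corresponding integral for $-U$. By (9.1), $\|V\|_p\lesssim x_0^2$.

The variable $a\cdot\hat t(g)$ has second moment one and a bounded $p$th moment. So (9.1) and Lemma 9.1 give
$$\mathbb EV\ge1-Cx_0^{2-p}-o(1).$$

Formula (8.3) remains valid with subgradients. On the event $a=U$, it gives
$$V\le h(g)^2-\inf_sh(g+sa)^2\le h(g)^2-h_{\Omega\cap a^\perp}(g)^2.$$
The right-hand side is nonnegative, and its conditional mean given $a$ is $\Delta$. By Jensen's inequality,
$$\mathbb E\min\{\Delta,A\}\ge\mathbb E\min\{V,A\}-A\,\mathbb P\{a\ne U\}\ge1-Cx_0^{2-p}-Cx_0^{2p}A^{1-p}-o(1).$$
Choose $x_0$, and then $A$, so that the two explicit errors total at most $\varepsilon/2$. The sequence was arbitrary, so the desired bound holds whenever $\delta/R_0$ exceeds a threshold depending on $p,\nu,\varepsilon$. Increase $A$ to at least that threshold. ∎

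## 10. Proposition 6.3: The Coarse Success Condition

Put $\psi(v):=\min\{|v|,1\}$. For a unit vector $t$, the variable $a_i\cdot t$ has variance one and a bounded $p$th moment. So Hölder's inequality gives $\mathbb E\psi(a_i\cdot t)\ge c_0>0$. If embedding fails, then
$$S:=\sup_{t\in\Omega}\sum_{i\le d}\big(\mathbb E\psi(a_i\cdot t)-\psi(a_i\cdot t)\big)\ge c_0d.$$

By Fact A.3, $\mathbb ES\le2\,\mathbb Eh(\sum_i\eta_ia_i)$, where the $\eta_i$ are independent signs. Given these signs, symmetrize each entry $a_{ij}$ separately, and replace the new signs by Gaussians. This yields
$$\mathbb ES\lesssim\mathbb Eh(\sigma\circ g),\qquad\sigma_j^2:=\sum_{i\le d}a_{ij}^2.$$

Put $b^2:=d/L\ge B^2+T^{2/p}$. Split $\sigma_j^2=(\sigma_j')^2+(\sigma_j'')^2$, where $\sigma_j'$ collects the entries with $|a_{ij}|\le b$. Since $\mathbb E\exp((\sigma_j'/b)^2)\le\mathrm e^{2L}$, we have $\mathbb E\max_j(\sigma_j')^2\le3d$. Also, $\mathbb E\|\sigma''\|^2\le dTb^{2-p}\le dR_0$.

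By the monotonicity in Fact A.3, $\mathbb ES\lesssim\sqrt{d(\delta+R_0)}$. This is at most $c_0d/2$ when the constant in the hypothesis is large. Changing one row changes $S$ by at most one. The bounded differences inequality now gives $\mathbb P\{S\ge c_0d\}\le\mathrm e^{-c_0^2d/2}$. ∎

# Part IV. Back Matter

## Appendix A. Standard Tools

**Fact A.1 (Gaussian Inequalities; [BLM13]).** If $F$ is 1-Lipschitz, then $\operatorname{Var}F(g)\le1$ and $\mathbb P\{|F(g)-\mathbb EF(g)|>v\}\le2\mathrm e^{-v^2/2}$. In particular, $\|h(g)-\sqrt\delta\|_r\lesssim1$ for each fixed $r$.

The Sudakov–Fernique inequality states that, of two centered Gaussian processes, one whose increments are all smaller in $L^2$ has the smaller expected supremum.

**Fact A.2 (Sums and Martingales; [Bur73, BLM13]).** For independent, centered $V_j$ and $p\ge2$,
$$\Big\|\sum_jt_jV_j\Big\|_p\lesssim\|t\|\max_j\|V_j\|_p.$$
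Let $S=\sum_{k<n}V_k$ be a sum of martingale differences. For $1<q\le2$, we have $\mathbb E|S|^q\lesssim\sum_k\mathbb E|V_k|^q$. For $q>2$, this holds after adding $\mathbb E(\sum_k\mathbb E_kV_k^2)^{q/2}$ to the right-hand side.

If $|V_k|\le A$, then $\mathbb P\{S\le-v\}\le\mathrm e^{-v^2/(2nA^2)}$. A function of $n$ independent variables, each of which changes it by at most one, exceeds its mean by $v$ with probability at most $\mathrm e^{-2v^2/n}$.

**Fact A.3 (Symmetrization and Contraction; [LT91]).** Let $\eta$ be an independent vector of signs, and let $F\ge0$ be convex. If $V$ has independent, centered coordinates, then $\mathbb EF(V)\le\mathbb EF(2\eta\circ V)$. For fixed $v$, the quantity $\mathbb EF(\eta\circ v)$ is nondecreasing in each $|v_j|$, and it is at most $\mathbb EF(\sqrt{\pi/2}\,g\circ v)$.

The function $h$ is sublinear, with $h(z)\le\|z\|$. Taking $F=h^r$, we deduce that, for such $V$, any constant $\alpha\ge0$, and any nonnegative random vector $\rho$,
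$$|V_j|\le\alpha(1+|g_j|)+\rho_j\ \text{ for all }j\quad\text{implies}\quad\|h(\pm V)\|_r\lesssim\alpha\sqrt\delta+\|\rho\|_r.\tag{A.1}$$
Finally, for independent vectors $a_i$ and a 1-Lipschitz function $\psi$,
$$\mathbb E\sup_{t\in\Omega}\sum_i\big(\mathbb E\psi(a_i\cdot t)-\psi(a_i\cdot t)\big)\le2\,\mathbb E\sup_{t\in\Omega}\sum_i\eta_i\,a_i\cdot t.$$

**Fact A.4 (Projection onto a Cone; [BC17]).** Let $K$ be a closed convex cone with polar $K^\circ$, projection $P$, and set of unit vectors $\Omega$. Then
$$h(z)=\|P(z)\|=\operatorname{dist}(z,K^\circ),\qquad\nabla(h^2/2)=P,\qquad z\cdot P(z)=\|P(z)\|^2,$$
and $\|P(z)-P(z')\|^2\le(z-z')\cdot(P(z)-P(z'))$. The polar of $K\cap a^\perp$ is the closure of $K^\circ+\mathbb Ra$. Hence $h_{\Omega\cap a^\perp}(z)=\inf_sh(z+sa)$.

**Fact A.5 (Sign Matrices; [Ver12, Thm. 5.39]).** For $N\ge d$, all singular values of a $d\times N$ matrix of independent signs lie within $C\sqrt d$ of $\sqrt N$, with probability at least $1-2\mathrm e^{-d}$.

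## References

- [ALMT14] D. Amelunxen, M. Lotz, M. B. McCoy, and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference*, 2014.
- [ASH19] E. Abbasi, F. Salehi, and B. Hassibi. Universality in learning from linear measurements. arXiv:1906.08396.
- [BC17] H. H. Bauschke and P. L. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*. Springer, 2nd ed., 2017.
- [BLM13] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford, 2013.
- [BLM15] M. Bayati, M. Lelarge, and A. Montanari. Universality in polytope phase transitions and message passing algorithms. *Ann. Appl. Probab.*, 2015.
- [Bur73] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.*, 1973.
- [DT09] D. L. Donoho and J. Tanner. Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing. arXiv:0906.2530.
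- [GNP17] L. Goldstein, I. Nourdin, and G. Peccati. Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. arXiv:1411.6265.
- [Gor88] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* 1317, 1988.
- [GSV05] D. Guo, S. Shamai, and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory*, 2005.
- [HS23] Q. Han and Y. Shen. Universality of regularized regression estimators in high dimensions. arXiv:2206.07936.
- [Kab26] Z. Kabluchko. Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones. arXiv:2611.39126.
- [LM17] G. Lecué and S. Mendelson. Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.*, 2017.
- [LT91] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
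- [Men15] S. Mendelson. Learning without concentration. *J. ACM*, 2015.
- [OT18] S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference*, 2018. arXiv:1511.09433.
- [Tal11] M. Talagrand. *Mean Field Models for Spin Glasses*. Springer, 2011.
- [Tik23] K. Tikhomirov. On the probability that convex hull of random points contains the origin. arXiv:2304.13133.
- [Tro15] J. A. Tropp. Convex recovery of a structured signal from independent random linear measurements. arXiv:1405.1102.
- [Ver12] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge, 2012.
- [Wen62] J. G. Wendel. A problem in geometric probability. *Math. Scand.*, 1962.
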